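\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{S^{n-1}}
\DeclareMathOperator{\vol}{vol}

\title[Algebraically integrable convex bodies]{An Elementary Solution of Arnold's Problem on Algebraically Integrable Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Shan's theorem that, in odd
dimensions $n\ge3$, ellipsoids are the only algebraically integrable
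convex bodies with $C^\infty$ boundary. An ordinary differential operator
turns the section function into a nonzero distribution carried by the two
support values. The linear recurrence satisfied by its moments then
determines the support function. The same argument removes the
semialgebraicity hypothesis from Shan's theorem on algebraic section
volumes.
\end{abstract}
\maketitle

\section{Introduction}

Lemma~XXVIII in Book~I of Newton's \emph{Principia} \cite{Newton} says
that the area of a segment of a smooth oval is never an algebraic function
of the cutting line. In three dimensions the situation is different, since
the volume of a spherical cap is a polynomial in its height. Arnold
\cite[Problem~1990-27]{Arnold} asked whether any smooth convex body other
than an odd-dimensional ellipsoid has algebraic cap volumes. The survey
\cite{ABKVY} describes the history of this question.

Let $K\subset\R^n$ be a convex body and let $\xi\in\R^n\setminus\{0\}$.
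We write
\[
 a_K(\xi)=\min_{x\in K}x\cdot\xi,\qquad
 b_K(\xi)=\max_{x\in K}x\cdot\xi,\qquad
 I_K(\xi)=(a_K(\xi),b_K(\xi)),
\]
and, for all $t\in\R$,
\begin{align*}
 V_K(\xi,t)&=\vol_n\bigl(K\cap\{x:x\cdot\xi\le t\}\bigr),\\
 A_K(\xi,t)&=|\xi|^{-1}\vol_{n-1}\bigl(K\cap\{x:x\cdot\xi=t\}\bigr).
\end{align*}
With this normalization, $V_K(\xi,t)=\int_{-\infty}^tA_K(\xi,s)\,ds$
whatever the length of $\xi$.

\begin{definition}\label{def:integrable}
We call $K$ \emph{algebraically integrable} if some nonzero
$P\in\R[\xi,t,w]$ satisfies $P(\xi,t,V_K(\xi,t))=0$ for all $\xi\ne0$ and
all $t\in I_K(\xi)$.
\end{definition}

Smooth convex bodies for which $A_K$ is a polynomial in $t$ of bounded
degree were studied by Agranovsky \cite{AgPoly}, and were shown to be
ellipsoids by Koldobsky, Merkurjev, and Yaskin \cite{KMY}. Boman
\cite{BomanI,BomanII} obtained a second proof from his theorem on Radon
transforms supported on the set of supporting hyperplanes. Agranovsky
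\cite{AgAlg} settled the case of algebraic cutoff volumes that are free of
real singularities. The complete answer in odd dimensions appeared in
Shan's preprint \cite[Theorem~1.2]{Shan}.

\begin{theorem}\label{thm:main}
For odd $n\ge3$, the algebraically integrable convex bodies in $\R^n$ with
$C^\infty$ boundary are exactly the ellipsoids.
\end{theorem}

In even dimensions there are no such bodies, by a theorem of Vassiliev
\cite{Vassiliev}.

The proof in \cite{Shan} works on the complex Zariski closure of
$\partial K$. It uses resolution of singularities, projective duality, the
Picard--Lefschetz formula, and Deligne's semisimplicity theorem to show
that $A_K$ is a polynomial in $t$, and then invokes \cite{KMY}. Our purpose
is to prove Theorem~\ref{thm:main} without any of these results. Besides
calculus, linear algebra, and distributions on the line, we use only
Gauss's lemma, the Hilbert basis theorem, and Puiseux expansions. The same
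proof gives a statement about sections.

\begin{theorem}\label{thm:section}
Let $K\subset\R^n$ be a convex body with $C^\infty$ boundary, where
$n\ge3$ is odd. Suppose that
\[
 Q\bigl(\xi,t,A_K(\xi,t)\bigr)=0\qquad(\xi\in\Sph,\ t\in I_K(\xi))
\]
for a real polynomial $Q$ whose restriction to $\Sph\times\R\times\R$ is
nonzero. Then $K$ is an ellipsoid.
\end{theorem}

This is \cite[Theorem~1.4]{Shan} without the assumption that $\partial K$
is semialgebraic. Two-term equations for $A_K$ were treated earlier by
Agranovsky \cite{AgSec}.

Our strategy extends the one Boman used for polynomial section functions
\cite[Corollary~1]{BomanI}. In that case a high derivative of
$A_K(\xi,\cdot)$ is a nonzero distribution supported at $a_K(\xi)$ and
$b_K(\xi)$. Its moments are polynomials in $\xi$, and this forces $K$ to be
an ellipsoid. Proposition~\ref{prop:moments} is a form of Boman's theorem,
and we include a short proof of it.

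For an algebraic function, we replace the high derivative by a differential
operator with polynomial coefficients (Lemma~\ref{lem:operator}). The
difficulty is that such an operator might annihilate the section function
on the whole line, leaving nothing at the endpoints. The new step,
Proposition~\ref{prop:endpoint}, rules this out. It rests on two facts. In
odd dimensions, a suitable derivative of $A_K$ has a Dirac mass as its
leading part at an endpoint, and a Dirac mass is homogeneous of degree
$-1$. On the other hand, the exponent $-1$ never occurs in the derivative
of a Puiseux series.

\section{Preliminaries}

\subsection{Notation and standard facts}
From now on $n=2m+1$ with $m\ge1$, and $K\subset\R^n$ is a compact convex
set with nonempty interior and $C^\infty$ boundary. We write $\R[\xi]$ for
$\R[\xi_1,\dots,\xi_n]$ and $\R(\xi)$ for its fraction field. A statement
holds for \emph{general} $\xi$ if it holds for all $\xi\in\R^n\setminus\{0\}$
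outside the zero set of some nonzero polynomial. Such $\xi$ form a dense
set, and finitely many such conditions can be imposed at once.

A \emph{Puiseux series} in $s$ is a formal sum $\sum_{i\ge i_0}c_is^{i/q}$,
where $c_i\in\C$ and $i_0$ and $q\ge1$ are integers. By Puiseux's theorem,
these series form an algebraically closed field
\cite[Theorem~6.1.5]{Stanley}. They are differentiated term by term. We
call a series \emph{residue-free} if its coefficient of $s^{-1}$ is zero.
Every derivative is residue-free.

A distribution on $\R$ of order at most $N$ with finite support is a linear
combination of derivatives, of order at most $N$, of Dirac masses
\cite[Theorem~2.3.4]{Hormander}. If such a distribution $T$ is nonzero,
then so is one of its \emph{moments} $\langle T,t^i\rangle$, by polynomial
interpolation.

\subsection{The section function}
For every polynomial $\varphi(t)$, Fubini's theorem gives
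\begin{equation}\label{eq:fubini}
 \int_\R A_K(\xi,t)\varphi(t)\,dt=\int_K\varphi(x\cdot\xi)\,dx.
\end{equation}
The smoothness of $\partial K$ enters only through the following two
well-known properties.

\begin{lemma}\label{lem:sections}
For each $\xi\ne0$, the function $A_K(\xi,\cdot)$ is $C^\infty$ on
$I_K(\xi)$. For all $\xi$ in a nonempty open set
$\mathcal G\subset\R^n\setminus\{0\}$, there is $c(\xi)>0$ such that
\begin{equation}\label{eq:asymptotic}
 A_K\bigl(\xi,a_K(\xi)+s\bigr)\sim c(\xi)\,s^m\qquad(s\to0^+).
\end{equation}
\end{lemma}

\begin{proof}
Given $t_0\in I_K(\xi)$, take an interior point $z$ of $K$ with
$z\cdot\xi=t_0$, and put $z_t=z+(t-t_0)\xi/|\xi|^2$ for $t$ near $t_0$. For
a unit vector $\theta\perp\xi$, define $\rho(t,\theta)>0$ by
$z_t+\rho(t,\theta)\theta\in\partial K$. A ray from an interior point
crosses $\partial K$ transversally, so $\rho$ is smooth by the implicit
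function theorem. Hence the section volume
$\frac1{n-1}\int\rho(t,\theta)^{n-1}\,d\theta$ is smooth in $t$.

At a point of $K$ farthest from the origin, all principal curvatures of
$\partial K$ are positive. They remain positive nearby, and there the Gauss
map is a local diffeomorphism. The inward normal vectors, of all positive
lengths, at these nearby points therefore fill an open set $\mathcal G$.
Let $\xi\in\mathcal G$ be normal at such a point $x_0$. Near $x_0$, the
boundary is a graph over the tangent hyperplane, given by
\[
 x\cdot\xi-a_K(\xi)=q(y)+o(|y|^2),\qquad y\in\R^{2m},
\]
with $q$ a positive definite quadratic form. By convexity, $K$ meets this
hyperplane only at $x_0$, so the section at level $a_K(\xi)+s$ shrinks to
$x_0$ as $s\to0^+$. It thus lies between two $2m$-dimensional ellipsoids
$\{q(y)\le(1\pm o(1))s\}$, which gives \eqref{eq:asymptotic}.
\end{proof}

\section{A differential equation along parallel hyperplanes}

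It is classical that an algebraic function satisfies a linear differential
equation with polynomial coefficients; see \cite[Theorem~6.4.6]{Stanley}.
We follow the usual construction, with $\xi$ as a parameter, and take the
order as small as possible.

\begin{lemma}\label{lem:operator}
For each $\xi\ne0$, let $f(\xi,\cdot)$ be a real $C^\infty$ function on
$I_K(\xi)$. Suppose that
\begin{equation}\label{eq:relation}
 P\bigl(\xi,t,f(\xi,t)\bigr)=0\qquad(\xi\ne0,\ t\in I_K(\xi))
\end{equation}
for a nonzero $P\in\R[\xi,t,w]$, and let $k\ge1$ be an integer. Then there
is an operator
\[
 L_\xi=\sum_{j=0}^rp_j(\xi,t)\,\partial_t^j,\qquad r\ge0,\quad p_j\in\R[\xi,t],
\]
with the following properties for general $\xi$.
\begin{enumerate}
\item[(i)] $L_\xi\partial_t^kf(\xi,\cdot)=0$ on $I_K(\xi)$.
\item[(ii)] The polynomials $p_0(\xi,\cdot),\dots,p_r(\xi,\cdot)$ have no
common zero.
\item[(iii)] For every $t_0\in\R$, the operator $L_\xi$ annihilates $r$
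residue-free Puiseux series in $t-t_0$ that are linearly independent
over~$\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
After removing repeated factors, we may assume that $P$ is square-free. Its
degree $d$ in $w$ is positive, because \eqref{eq:relation} holds on an open
set of pairs $(\xi,t)$. Put $\F=\R(\xi,t)$. By Gauss's lemma, $P$ is
square-free in $\F[w]$, so $WP_w\equiv1\pmod P$ for some $W\in\F[w]$.
Define $R_1,\dots,R_{k+d}\in\F[w]$, all of degree less than $d$, by
\[
 R_1\equiv-WP_t,\qquad
 R_{j+1}\equiv\partial_tR_j+R_1\,\partial_wR_j\pmod P.
\]
For general $\xi$, none of the finitely many denominators in these
congruences vanishes identically in $t$. Implicit differentiation of
$P(\xi,t,y(t))=0$ then gives
\begin{equation}\label{eq:derivatives}
 y^{(j)}=R_j(\xi,t,y)\qquad(1\le j\le k+d).
\end{equation}
This is valid for every Puiseux series solution $y$, and also for
$y=f(\xi,\cdot)$ outside a finite set of values of $t$.

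Let $r\le d$ be the least integer for which $R_k,\dots,R_{k+r}$ are
linearly dependent over $\F$. Write the dependence as
$\sum_{j=0}^rp_jR_{k+j}=0$, where the $p_j\in\R[\xi,t]$ have no common
factor. By \eqref{eq:derivatives}, $L_\xi y^{(k)}=0$ for the solutions $y$
just described, and (i) follows by continuity. By Gauss's lemma, the $p_j$
are coprime in $\R(\xi)[t]$, so $\sum_jq_jp_j=1$ for some
$q_j\in\R(\xi)[t]$. Evaluating this identity at a general $\xi$ gives (ii).

The coefficients of $R_k,\dots,R_{k+r-1}$ form an $r\times d$ matrix $C$ of
rank $r$. For general $\xi$, a nonzero maximal minor of $C$, the leading
coefficient of $P$ in $w$, and its discriminant all remain nonzero in
$\R(t)$. Then $P(\xi,t,w)$ has $d$ distinct roots $y_1,\dots,y_d$ among the
Puiseux series in $t-t_0$. By \eqref{eq:derivatives}, the matrix
\[
 \bigl(y_i^{(k+j)}\bigr)_{0\le j<r,\ 1\le i\le d}
\]
is the product of $C$ and the invertible Vandermonde matrix of
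$y_1,\dots,y_d$. It therefore has $r$ independent columns. The
corresponding series $y_i^{(k)}$ are independent over $\C$, since
differentiating a relation among them would give a relation among these
columns. They are residue-free because $k\ge1$. This proves (iii).
\end{proof}

\section{Nonvanishing at an endpoint}

The next statement concerns a single variable $s$. Its proof uses the
indicial polynomial from the classical theory of linear differential
equations \cite[Chapter~XVI]{Ince}.

\begin{proposition}\label{prop:endpoint}
Let $L=\sum_{j=0}^rp_j(s)\partial_s^j$ have polynomial coefficients, not
all zero at $s=0$. Suppose that $L$ annihilates $r$ linearly independent
residue-free Puiseux series in $s$. Let $g$ be a locally integrable
function on $\R$ such that
\[
 g(s)=0\quad(s<0),\qquad g(s)\sim c\,s^{k-1}\quad(s\to0^+),
\]
where $c\ne0$ and $k\ge1$ is an integer. Then the distribution $Lg^{(k)}$
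is nonzero.
\end{proposition}

\begin{proof}
Write $L=\sum c_{ij}s^i\partial_s^j$, and let $\nu$ be the largest value of
$j-i$ with $c_{ij}\ne0$. Some $c_{0j}$ is nonzero, so $\nu\ge0$. Collect
the terms with $j-i=\nu$ into an operator $L_0$, and write
\[
 L_0=\sum_{j=\nu}^r\gamma_js^{j-\nu}\partial_s^j,\qquad
 \chi(\lambda)=\sum_{j=\nu}^r\gamma_j\,\lambda(\lambda-1)\cdots(\lambda-j+1).
\]
The polynomial $\chi$ is nonzero and has degree at most $r$. For a Puiseux
series with lowest term $s^\lambda$,
\[
 L(s^\lambda+\text{higher terms})
 =\chi(\lambda)s^{\lambda-\nu}+\text{higher terms}.
\]
Thus the lowest exponent of any nonzero solution is a root of $\chi$. By
Gaussian elimination, we may assume that the $r$ given residue-free
solutions have distinct lowest exponents. These account for all the roots
of $\chi$, and none of them is $-1$. Hence $\chi(-1)\ne0$. For the Dirac
mass $\delta$ at $0$, this means that
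\begin{equation}\label{eq:dirac}
 \langle L_0\delta,s^\nu\rangle
 =\sum_j\gamma_j\langle\delta^{(j)},s^j\rangle
 =\sum_j\gamma_j(-1)^jj!=\chi(-1)\ne0.
\end{equation}

Now suppose that $Lg^{(k)}=0$. For $\varepsilon>0$, put
\[
 g_\varepsilon(s)=\varepsilon^{1-k}g(\varepsilon s),\qquad
 L_\varepsilon=\sum\varepsilon^{\nu+i-j}c_{ij}s^i\partial_s^j.
\]
Rescaling the equation gives $L_\varepsilon g_\varepsilon^{(k)}=0$. As
$\varepsilon\to0$, the coefficients of $L_\varepsilon$ tend to those of
$L_0$, and $g_\varepsilon\to c\,s^{k-1}\mathbf 1_{\{s>0\}}$ in
$L^1_{\mathrm{loc}}$. Therefore
$g_\varepsilon^{(k)}\to c\,(k-1)!\,\delta$ as distributions. In the limit
we get $L_0\delta=0$, contrary to \eqref{eq:dirac}.
\end{proof}

\section{Distributions carried by the support values}

We now prove the form of Boman's theorem \cite{BomanI,BomanII} that we
need. As in \cite{BomanI}, the starting point is a linear recurrence for
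the moments. To see that the minimal recurrence has polynomial
coefficients, we use a standard argument for Fatou's lemma on rational
power series \cite{Fatou}, with $\R[\xi]$ in place of $\mathbb Z$.

\begin{proposition}\label{prop:moments}
Suppose that, for general $\xi$, we are given a distribution $T_\xi$
supported in $\{a_K(\xi),b_K(\xi)\}$, of order at most a fixed integer $N$.
Suppose that each moment $\mu_i(\xi)=\langle T_\xi,t^i\rangle$ is given by
a polynomial $\mu_i\in\R[\xi]$, and that at least one $T_\xi$ is nonzero.
Then $K$ is an ellipsoid.
\end{proposition}

\begin{proof}
Write $a=a_K$ and $b=b_K$. Let $v=(\mu_0,\mu_1,\dots)$, a nonzero sequence
in $\R[\xi]$, and let $\sigma$ be the left shift on sequences. Multiplying
a distribution by $t$ applies $\sigma$ to its moments. Since
$(t-a(\xi))^{N+1}(t-b(\xi))^{N+1}T_\xi=0$, we have, for general $\xi$,
\begin{equation}\label{eq:recurrence}
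 \bigl(\sigma-a(\xi)\bigr)^{N+1}\bigl(\sigma-b(\xi)\bigr)^{N+1}v(\xi)=0.
\end{equation}

Finitely many sequences that are independent over $\R(\xi)$ have a nonzero
maximal minor, and so remain independent at a general $\xi$. Hence
\eqref{eq:recurrence} shows that $v,\sigma v,\dots,\sigma^{2N+2}v$ are
dependent over $\R(\xi)$. Let $D\in\R(\xi)[t]$ be the minimal polynomial of
$v$, that is, the monic polynomial of least degree $e\ge1$ with
$D(\sigma)v=0$.

We claim that $D\in\R[\xi][t]$. The sequences $\sigma^iv$ span a
finite-dimensional space over $\R(\xi)$, so for large $M$ an element of
this space is determined by its first $M$ entries. The $\R[\xi]$-module
generated by the $\sigma^iv$ therefore embeds in $\R[\xi]^M$, and it is
finitely generated by the Hilbert basis theorem. Thus some $\sigma^iv$ is
an $\R[\xi]$-linear combination of the preceding ones. In other words,
$E(\sigma)v=0$ for a monic $E\in\R[\xi][t]$. Since $D$ divides $E$, Gauss's
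lemma shows that $D$ and all its monic factors lie in $\R[\xi][t]$.

For general $\xi$, the sequences $v(\xi),\dots,\sigma^{e-1}v(\xi)$ are
independent, so $D(\xi,\cdot)$ is the minimal polynomial of $v(\xi)$. By
\eqref{eq:recurrence}, its complex roots lie in $\{a(\xi),b(\xi)\}$. Let
$D_0\in\R[\xi][t]$ be the product of the distinct monic irreducible factors
of $D$. Its discriminant is a nonzero polynomial in $\xi$. Hence, for
general $\xi$,
\[
 D_0(\xi,t)\quad\text{divides}\quad\bigl(t-a(\xi)\bigr)\bigl(t-b(\xi)\bigr).
\]

Suppose that $D_0=t-\ell(\xi)$. By continuity, $(\ell-a)(\ell-b)=0$ on the
connected set $\R^n\setminus\{0\}$, where $a<b$. So one of $a,b$ is the
polynomial $\ell$, and it is linear by positive homogeneity. The identity
$a(\xi)=-b(-\xi)$ then gives $a=b$, which is false.

Therefore $D_0=(t-a)(t-b)$ for general $\xi$, and by continuity for all
$\xi$. It follows that $(a+b)/2$ and $(b-a)^2/4$ are polynomials. By
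homogeneity, they equal $x_0\cdot\xi$ and $\xi^TB\xi$ for a vector $x_0$
and a symmetric matrix $B$, which is positive definite because $a<b$. Thus
\[
 b_K(\xi)=x_0\cdot\xi+\sqrt{\xi^TB\xi}.
\]
This is the support function of the ellipsoid $x_0+B^{1/2}B_2^n$, where
$B_2^n$ is the unit ball, so $K$ equals that ellipsoid.
\end{proof}

\section{Proof of the main theorems}

Both theorems reduce to one statement.

\begin{proposition}\label{prop:both}
If $f=V_K$ or $f=A_K$ satisfies \eqref{eq:relation} for a nonzero
polynomial $P$, then $K$ is an ellipsoid.
\end{proposition}

\begin{proof}
Put $k=m+2$ if $f=V_K$, and $k=m+1$ if $f=A_K$. By
Lemma~\ref{lem:sections}, $f(\xi,\cdot)$ is smooth on $I_K(\xi)$. Let
$L_\xi$ be the operator of Lemma~\ref{lem:operator}, and define a
distribution on the whole line by
\[
 T_\xi=L_\xi\,\partial_t^kf(\xi,\cdot)=L_\xi\,\partial_t^{m+1}A_K(\xi,\cdot).
\]
We check the hypotheses of Proposition~\ref{prop:moments}.

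The order of $T_\xi$ is at most $r+m+1$. It vanishes outside
$[a_K(\xi),b_K(\xi)]$ because $A_K$ does. For general $\xi$, it also
vanishes on $I_K(\xi)$ by Lemma~\ref{lem:operator}(i), and so is supported
at the two endpoints.

By the definition of the distributional derivative and \eqref{eq:fubini},
\[
 \langle T_\xi,t^i\rangle=\int_K\varphi_i(\xi,x\cdot\xi)\,dx,\qquad
 \varphi_i=\sum_{j=0}^r(-\partial_t)^{m+1+j}(t^ip_j)\in\R[\xi,t].
\]
Hence every moment is a polynomial in $\xi$.

Finally, choose a general $\xi$ in the open set $\mathcal G$ of
Lemma~\ref{lem:sections}, and use the variable $s=t-a_K(\xi)$. The function
$g(s)=f(\xi,a_K(\xi)+s)$ vanishes for $s<0$. By \eqref{eq:asymptotic},
integrated once if $f=V_K$, it is asymptotic to a positive multiple of
$s^{k-1}$ as $s\to0^+$. Parts (ii) and (iii) of Lemma~\ref{lem:operator},
with $t_0=a_K(\xi)$, supply the remaining hypotheses of
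Proposition~\ref{prop:endpoint}. Thus $T_\xi\ne0$, and
Proposition~\ref{prop:moments} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:section}]
For $\xi\ne0$, put $\rho=|\xi|$, so that
$A_K(\xi/\rho,t/\rho)=\rho A_K(\xi,t)$. The expression
\[
 P=\rho^{2\deg Q}\,Q(\xi/\rho,\,t/\rho,\,\rho w)\,
 Q(-\xi/\rho,\,-t/\rho,\,-\rho w)
\]
is a polynomial in $\xi,t,w,\rho$ that is even in $\rho$, and hence a
polynomial in $\xi,t,w$. It is nonzero, being a product of nonzero real
analytic functions on the connected set $(\R^n\setminus\{0\})\times\R^2$.
It vanishes at $w=A_K(\xi,t)$ for $t\in I_K(\xi)$, so
Proposition~\ref{prop:both} applies with $f=A_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An algebraically integrable $K$ is an ellipsoid by
Proposition~\ref{prop:both} with $f=V_K$. For the converse, let
$K=x_0+B^{1/2}B_2^n$ with $B$ symmetric and positive definite. For
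$t\in I_K(\xi)$, an affine change of variables gives
\[
 V_K(\xi,t)-\tfrac12\vol_nK=\kappa\int_0^u(1-s^2)^m\,ds,\qquad
 u=\frac{t-x_0\cdot\xi}{\sqrt{\xi^TB\xi}},
\]
where $\kappa=\sqrt{\det B}\,\vol_{n-1}(B_2^{n-1})$. The integral is an odd
polynomial in $u$, so its square is a rational function of $(\xi,t)$.
Squaring and clearing denominators yields the relation required by
Definition~\ref{def:integrable}.
\end{proof}

\section{Two examples at an endpoint}

First-order operators already show where algebraicity and the parity of $n$
are needed in Proposition~\ref{prop:endpoint}.

\begin{remark}
Let $g=\mathbf 1_{\{s>0\}}$, $k=1$, and $L=s\partial_s+1$. Then
$Lg'=s\delta'+\delta=0$. The solution $s^{-1}$ of $Ly=0$ is not
residue-free, and its primitive $\log s$ is not algebraic. So our argument
uses algebraicity twice: to produce a differential equation, and to exclude
such solutions.
\end{remark}

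\begin{remark}
In even dimensions, the exponent in \eqref{eq:asymptotic} is a
half-integer. For $g=s^{1/2}\mathbf 1_{\{s>0\}}$ and any $k\ge1$, the
distribution $g^{(k)}$ is homogeneous of degree $\frac12-k$. It is
therefore annihilated on the whole line by $s\partial_s+k-\frac12$,
although this operator satisfies both conditions on $L$ in
Proposition~\ref{prop:endpoint}. This agrees with the failure of
Theorem~\ref{thm:section} in the plane, where $\{x_1^4+x_2^4\le1\}$ is a
counterexample \cite[Section~7]{Shan}.
\end{remark}

\par\medskip
\noindent\textbf{Declaration of AI use.}
This note, including its proofs, was written by an AI system.

\end{document}
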